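\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\wt{\widetilde}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\m{\mathfrak{m}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[The Wahl map of one-nodal curves via quartics]{The Wahl map of one-nodal curves on K3 surfaces via quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14H10; Secondary 14H51}
\keywords{K3 surface, Wahl map, quartic surface.}

\begin{abstract}
We give an elementary proof of Sernesi's theorem that, on a general primitively polarized K3 surface of genus $g+1$, the normalization of every 1-nodal hyperplane section has surjective Wahl map. The theorem was known for $g=40,42$ and $g\ge 44$. Our proof works for all $g\ge 24$.
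\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the Wahl map
\[
\Phi_K:\bigwedge^2H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^3),\qquad s\wedge t\longmapsto s\,dt-t\,ds,
\]
of a nonsingular curve $C$ having a 1-nodal model on a K3 surface. The map is never surjective for a nonsingular hyperplane section of a K3 surface \cite{jW87,BM87}, while it is surjective for a general curve of genus $10$ or at least $12$ \cite{CHM88}. Whether a nodal model on a K3 surface gives an obstruction of Wahl's type was asked in \cite{FKPS08}. There is one for the gaussian map of $\omega_C(-p-q)$, where $p,q$ lie over the node \cite{mK15,FS18}. For $\Phi_K$ itself there is none: Sernesi \cite{eS17} proved the statement below for $g=40,42$ and $g\ge 44$. We give a simpler proof, which also lowers the bound on the genus.

\begin{thm}\label{T:main}
Let $g\ge 24$ and let $(S,H)$ be a general primitively polarized K3 surface of genus $g+1$. Then for every 1-nodal curve $\wt C\in|H|$ the normalization $C$ of $\wt C$ has surjective Wahl map.
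\end{thm}

Here ``general'' refers to a dense Zariski open subset of the moduli space, and no generality is required of $\wt C$. It is expected in \cite{eS17} that the conclusion holds for all $g\ge12$; we do not treat $g\le 23$.

The only earlier proof we know is that of \cite{eS17}. It takes place on the blow-up $X$ of $S$ at the node $P$ and has two parts. The gaussian map of $K_X+C$ is shown to be surjective by the method of \cite{CLM00}: one applies the Kawamata--Viehweg theorem on the blow-up of $X\times X$ along the diagonal, and then proves further vanishings on a reducible divisor of this fourfold and on its strata. The passage from $X$ to $C$ uses logarithmic forms and the vanishing $H^1(S,\Omega^1_S(H))=0$, which Beauville \cite{aB04} deduced from theorems of Mori and Mukai \cite{MM83,sM92}. The route through the gaussian map of $K_X+C$ has recently been followed on Hirzebruch surfaces as well \cite{GC26}.

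Our argument involves only sheaves on curves and surfaces, and the Koszul complex of $\bP^3$. We specialize $S$ to a quartic with plane section $A$ and write $H=A+B$. If $a,a'$ are linear forms on $\bP^3$ and $b$ is a section of $B$ vanishing at $P$, the gaussian map of $H$ sends $ab\wedge a'b$ to $b^2(a\,da'-a'\,da)$. We show that these products already span all sections of $\Omega^1_S(2H)$ vanishing doubly at $P$. The same Koszul computation gives $H^1(S,\Omega^1_S(H))=0$, so the theorems of Mori and Mukai are not needed. On $C$ the doubly vanishing sections fill at least a hyperplane of $H^0(C,\omega_C^3)$, and the last dimension is supplied by the form $x\,dy-y\,dx$ at the node $xy=0$. Apart from textbook material we use only Saint-Donat's results on projective models of K3 surfaces and Mori's existence theorem for curves on quartics. Results of this kind also underlie \cite{eS17}, through \cite{aK02}.

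Several ideas are borrowed. From \cite{eS17} we keep the plan of restricting a gaussian map from the surface, the role of $H^1(S,\Omega^1_S(H))$, and the specialization to Picard rank two. The use of the conormal sequence of a curve in a K3 surface goes back to \cite{BM87}, and the study of gaussian maps through the Euler and conormal sequences of an embedding to \cite{jW87,jW90}. The product formula above is standard; for pencils on curves it is exploited in \cite{cV92}.

Section~\ref{S:gen} fixes the notation. Section~\ref{S:curve} reduces Theorem~\ref{T:main} to two conditions on the surface, and Section~\ref{S:surface} verifies them. The ground field is $\mathbb C$.

\section{Preliminaries on gaussian maps}\label{S:gen}

The \emph{gaussian map} of a line bundle $L$ on a nonsingular projective variety $Y$ is
\[
\Phi_L:\bigwedge^2H^0(Y,L)\longrightarrow H^0(Y,\Omega^1_Y(2L)),\qquad s\wedge t\longmapsto s\,dt-t\,ds,
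\]
computed in any local trivialization of $L$. It commutes with pullback. By the Leibniz rule, for sections $a,a'$ of a line bundle $A$ and a section $b$ of a line bundle $B$,
\begin{equation}\label{E:product}
\Phi_{A+B}(ab\wedge a'b)=b^2\,\Phi_A(a\wedge a').
\end{equation}

Let $H$ be a very ample divisor on a nonsingular surface $S$, and let $P\in S$ be a point with ideal sheaf $\m$. We will compare the following two subspaces of $H^0(S,\Omega^1_S(2H))$:
\[
G_P:=\Phi_H\Big(\bigwedge^2H^0(S,\m(H))\Big),\qquad M_P:=H^0(S,\m^2\Omega^1_S(2H)).
\]

\begin{lemma}\label{L:jet}
Choose analytic coordinates $x,y$ centered at $P$ and a trivialization of $H$ near $P$. Modulo $\m^2\Omega^1_S$, the elements of $G_P$ are exactly the scalar multiples of $x\,dy-y\,dx$. Consequently $M_P\subset G_P$ if and only if $\dim G_P>\dim M_P$.
\end{lemma}

\begin{proof}
If $s,t\in H^0(S,\m(H))$ have linear parts $\alpha x+\beta y$ and $\gamma x+\delta y$, then
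\[
s\,dt-t\,ds\equiv(\alpha\delta-\beta\gamma)(x\,dy-y\,dx)\pmod{\m^2\Omega^1_S}.
\]
All linear parts occur because $H$ is very ample. This proves the first assertion. It follows that $\dim(G_P\cap M_P)=\dim G_P-1$, which gives the second.
\end{proof}

\section{The restriction to $C$}\label{S:curve}

\begin{prop}\label{P:curve}
Let $H$ be a very ample divisor of genus $g+1$ on a K3 surface $S$, and let $\wt C\in|H|$ be a curve whose only singularity is a node $P$. Assume that
\[
\mathrm{(a)}\quad H^1(S,\Omega^1_S(H))=0,\qquad\qquad \mathrm{(b)}\quad M_P\subset G_P.
\]
Then the normalization $C$ of $\wt C$ has surjective Wahl map.
\end{prop}

\begin{proof}
Let $\nu:C\to S$ be the natural map and let $p,q\in C$ be the points over $P$. By adjunction $\nu^*H=\omega_C(p+q)$. The curve $C$ is connected, hence of genus $g$: otherwise $p$ and $q$ would lie on different components and, by the residue theorem, would be base points of $\nu^*H$. Pullback of 1-forms gives a map
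\[
r:H^0(S,\Omega^1_S(2H))\longrightarrow H^0(C,\omega_C^3(2p+2q)),
\]
and we regard $H^0(C,\omega_C^3)$ as a subspace of the target. Sections of $\m(H)$ pull back to sections of $\omega_C\subset\omega_C(p+q)$. So (b), together with \eqref{E:product} applied to the canonical section of $\cO_C(p+q)$, gives
\[
r(M_P)\subset r(G_P)\subset \mathrm{Im}(\Phi_K)\subset H^0(C,\omega_C^3).
\]
It is therefore enough to prove the following two statements.

\smallskip
\emph{Step 1: $r(M_P)$ has codimension at most one in $H^0(C,\omega_C^3)$.}
Let $\sigma:X\to S$ be the blow-up of $P$, with exceptional curve $E$. Then $C\in|\sigma^*H-2E|$ and $E_{|C}=p+q$, so we have an exact sequence
\[
0\to\sigma^*(\Omega^1_S(H))\to\sigma^*(\Omega^1_S(2H))(-2E)\to\nu^*\Omega^1_S\otimes\omega_C^2\to0.
\]
The middle term has space of sections $M_P$, and the left term has $H^1=0$ by (a). Hence $M_P$ surjects onto $H^0(C,\nu^*\Omega^1_S\otimes\omega_C^2)$. Since $\nu$ is unramified and $\omega_S$ is trivial, the map $\nu^*\Omega^1_S\to\omega_C$ is surjective with kernel $\omega_C^{-1}$. Twisting, we get
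\[
0\to\omega_C\to\nu^*\Omega^1_S\otimes\omega_C^2\to\omega_C^3\to0.
\]
Thus $H^0(C,\omega_C^3)/r(M_P)$ injects into $H^1(C,\omega_C)\cong\mathbb C$.

\smallskip
\emph{Step 2: $r(M_P)\ne r(G_P)$.}
Let $f\in H^0(S,H)$ be an equation of $\wt C$. Trivialize $H$ near $P$ and choose coordinates in which $f=xy$. Suppose that $r(M_P)=r(G_P)$. Subtracting a suitable element of $M_P$ from an element of $G_P$ given by Lemma~\ref{L:jet}, we obtain $\theta\in H^0(S,\Omega^1_S(2H))$ with
\[
r(\theta)=0,\qquad \theta\equiv x\,dy-y\,dx\pmod{\m^2\Omega^1_S}.
\]
The differential $df$ is a well-defined section of $\Omega^1_S(H)_{|\wt C}$, and away from $P$ it generates the conormal bundle of $\wt C$ twisted by $H$. So $r(\theta)=0$ means that $\theta=h\,df$ as sections of the vector bundle $\nu^*(\Omega^1_S(2H))$, where $h$ is a rational section of $\nu^*H$, regular outside $p,q$.

On the branch $y=0$ we have $df=x\,dy$, and comparing coefficients of $dy$ gives $h=1+O(x)$. On the branch $x=0$ we have $df=y\,dx$, and comparing coefficients of $dx$ gives $h=-1+O(y)$. Hence $h\in H^0(C,\nu^*H)$. As it takes different values at $p$ and $q$, it is not pulled back from $S$. But the pullback $H^0(S,H)\to H^0(C,\omega_C(p+q))$ is surjective, since these spaces have dimensions $g+2$ and $g+1$ and the kernel is $\mathbb Cf$. This is a contradiction.
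\end{proof}

\section{The gaussian map on $S$}\label{S:surface}

Conditions (a) and (b) make no reference to a curve. The aim of this section is:

\begin{prop}\label{P:surface}
Let $g\ge24$ and let $(S,H)$ be a general primitively polarized K3 surface of genus $g+1$. Then $H$ is very ample, $H^1(S,\Omega^1_S(H))=0$, and $M_P\subset G_P$ for every $P\in S$.
\end{prop}

We use three classical facts. In the first two, $L$ is a divisor on a K3 surface.
\begin{itemize}
\item[(F1)] If $L$ is nef and $L^2\in\{4,6\}$, then $L$ is very ample unless there is a divisor $D$ with $(D^2,\,D\cdot L)$ equal to $(0,1)$, $(0,2)$ or $(-2,0)$. See \cite{SD74}, or \cite[\S2]{aK02} for this formulation.
\item[(F2)] If $L$ is very ample, $L^2>10$, and no irreducible curve $D$ of arithmetic genus one has $D\cdot L=3$, then the surface embedded by $|L|$ is projectively normal and its ideal is generated by quadrics \cite[Theorems 6.1 and 7.2]{SD74}.
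\item[(F3)] If $d>0$, $0\le\gamma<d^2/8$ and $(d,\gamma)\ne(5,3)$, there is a nonsingular quartic $S\subset\bP^3$ containing a nonsingular irreducible curve $N$ of degree $d$ and genus $\gamma$, such that $\mathrm{Pic}(S)=\bZ A\oplus\bZ N$, where $A$ is a plane section. See \cite{sM84} and \cite[Theorem 1.1]{aK02}.
\end{itemize}

\begin{lemma}\label{L:exist}
For every $g\ge24$ there are a nonsingular quartic $S\subset\bP^3$, with plane section $A$, and a very ample divisor $N$ on $S$, such that $|2A-N|=\emptyset$ and $H=2A+N$ is primitive of genus $g+1$.
\end{lemma}

\begin{proof}
Write $g=7+2d+\gamma$ with $d\ge7$ and $\gamma\in\{3,4\}$, and take $S,N$ as in (F3). Then $H$ is primitive, $H^2=2g$, and $N$ is nef with $N^2\in\{4,6\}$. As in \cite{aK02}, we compare discriminants. For every divisor $D$ the number $(D\cdot N)^2-D^2N^2$ is a multiple of $d^2-4N^2\ge25$. For the divisors listed in (F1) it would lie between $1$ and $12$. Hence $N$ is very ample. A member of $|2A-N|$ would be nonzero of degree $8-d\le1$, so it would be a line and have self-intersection $-2$. However $(2A-N)^2=16-4d+N^2\le-6$.
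\end{proof}

\begin{lemma}\label{L:quartic}
For $(S,H)$ as in Lemma~\ref{L:exist} we have $H^1(S,\Omega^1_S(H))=0$, and $M_P\subset G_P$ for every $P\in S$.
\end{lemma}

\begin{proof}
Let $U=H^0(\bP^3,\cO(1))$. The Koszul complex of $\bP^3$ gives the exact sequence
\[
0\to\cO(-4)\to\cO(-3)^{\oplus4}\to\bigwedge^2U\otimes\cO(-2)\to\Omega^1_{\bP^3}\to0,
\]
where $a\wedge a'$ is mapped to $a\,da'-a'\,da$. Restrict it to $S$ and compose with the surjection $\Omega^1_{\bP^3|S}\to\Omega^1_S$, whose kernel is $\cO_S(-4A)$. We obtain exact sequences of vector bundles
\begin{gather}
0\to\cK\to\bigwedge^2U\otimes\cO_S(-2A)\to\Omega^1_S\to0,\label{E:K1}\\
0\to\cO_S(-4A)\to\cO_S(-3A)^{\oplus4}\to\cK\to\cO_S(-4A)\to0.\label{E:K2}
\end{gather}
They remain exact after tensoring with any coherent sheaf $\cF$. By \eqref{E:K2},
\begin{equation}\label{E:van}
H^i(\cK\otimes\cF)=0\quad\text{if}\quad H^j(\cF(-3A))=H^j(\cF(-4A))=0\ \text{ for all }j\ge i.
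\end{equation}

First take $\cF=\cO_S(H)$ and $i=2$. The groups $H^2(H-3A)$ and $H^2(H-4A)$ are dual to $H^0(A-N)$ and $H^0(2A-N)$, which vanish because $|2A-N|=\emptyset$. So $H^2(\cK(H))=0$. Since also $H^1(H-2A)=H^1(N)=0$, sequence \eqref{E:K1} gives $H^1(\Omega^1_S(H))=0$.

Next take $\cF=\m^2(2H)$ and $i=1$. A very ample divisor $L$ on $S$ has no higher cohomology and $H^0(L)\to H^0(L\otimes\cO_S/\m^2)$ is onto, so $H^j(\m^2(L))=0$ for $j\ge1$. This applies to $2H-3A=A+2N$ and to $2H-4A=2N$. Set $B=H-A=A+N$. By \eqref{E:van} and \eqref{E:K1}, the map
\begin{equation}\label{E:mult}
\bigwedge^2U\otimes H^0(\m^2(2B))\longrightarrow M_P,\qquad (a\wedge a')\otimes u\longmapsto u\,\Phi_A(a\wedge a'),
\end{equation}
is surjective.

We claim that $H^0(\m^2(2B))$ is spanned by the squares $b^2$ with $b\in H^0(\m(B))$. This is a familiar property of inner projections (compare \cite{HK12}), and we include the proof. The divisor $B$ satisfies the hypotheses of (F2). Indeed $B^2\ge16$ by the Hodge index theorem, and each of the very ample divisors $A,N$ has degree at least $3$ on an irreducible curve of arithmetic genus one. Embed $S$ in $\bP^n$ by $|B|$, with coordinates $z_0,\dots,z_n$ such that $P=(1:0:\dots:0)$. By projective normality, any $u\in H^0(\m^2(2B))$ is the restriction of a quadratic form
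\[
z_0\,\ell(z_1,\dots,z_n)+Q(z_1,\dots,z_n),
\]
where the linear form $\ell$ vanishes on the tangent plane to $S$ at $P$. Since the ideal of $S$ is generated by quadrics, some quadric containing $S$ has the same linear part $\ell$ at $P$. Subtracting it, we may assume that $\ell=0$. Now $Q$ is a sum of squares of linear forms in $z_1,\dots,z_n$, and the claim follows.

By the claim and \eqref{E:mult}, the space $M_P$ is spanned by the sections $b^2\Phi_A(a\wedge a')$ with $a,a'\in U$ and $b\in H^0(\m(B))$. By \eqref{E:product} these are equal to $\Phi_H(ab\wedge a'b)$, and so they belong to $G_P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:surface}]
The moduli space of primitively polarized K3 surfaces of genus $g+1$ is irreducible \cite[Corollary 6.4.4]{dH16}. So there is a family $\pi:\mathcal S\to T$ of such surfaces, with polarization $\mathcal H$, over an irreducible variety $T$ dominating the moduli space, whose fibre over some point $0\in T$ is the pair of Lemma~\ref{L:exist}. Very ampleness of $H$ and the vanishing of $H^1(\Omega^1_S(H))$ are open conditions which hold at $0$. After shrinking $T$ around $0$, they hold on every fibre.

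For $P\in\mathcal S$ define $G_P$ and $M_P$ on the fibre of $\pi$ through $P$. The spaces $H^0(\m(H))$ are the fibres of the vector bundle $\ker(\pi^*\pi_*\mathcal H\to\mathcal H)$ on $\mathcal S$, so the rank $\dim G_P$ of the gaussian map on them is lower semicontinuous in $P$. The sheaves $\m^2\Omega^1_S(2H)$ form a flat family parametrized by $\mathcal S$, so $\dim M_P$ is upper semicontinuous. By Lemma~\ref{L:jet}, the set
\[
Z=\{P\in\mathcal S: M_P\not\subset G_P\}=\{P\in\mathcal S:\dim G_P\le\dim M_P\}
\]
is therefore closed. Since $\pi$ is proper, $\pi(Z)$ is closed, and $0\notin\pi(Z)$ by Lemma~\ref{L:quartic}. Every fibre over the dense open set $T\setminus\pi(Z)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:surface}, the hypotheses of Proposition~\ref{P:curve} hold for every 1-nodal $\wt C\in|H|$, wherever its node lies.
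\end{proof}

\end{document}
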